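\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[left=2.5cm, right=2.5cm, top=3cm, bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{convention}[lemma]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}

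\title[Lifting symmetries of singular foliations]{A short proof of the lifting theorem for symmetries of singular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of Louis: every weak symmetry action of a Lie algebra on a singular foliation lifts to a Lie $\infty$-morphism with values in the vector fields on a universal Lie $\infty$-algebroid, and the lift is unique up to homotopy. A single recursion, indexed by the degree of functions, produces both the lift and the homotopy. The homotopy that we obtain is polynomial in the time variable.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A singular foliation $\F$ on a manifold $M$ is a locally finitely generated module of vector fields which is stable under the bracket. When $\F$ has a resolution by vector bundles, this resolution carries a homological vector field $Q$ \cite{LLS,CLRL}. The resulting $Q$-manifold $(E,Q)$ is called a \emph{universal Lie $\infty$-algebroid} of $\F$.

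Suppose now that a Lie algebra $\g$ acts on the leaf space, in the sense that it is represented by vector fields that preserve $\F$ and satisfy the relations of $\g$ modulo $\F$. Louis \cite{Louis} calls this a \emph{weak symmetry action}. His main theorem says that such an action comes from an $L_\infty$-action of $\g$ on $(E,Q)$ in the sense of Mehta and Zambon \cite{MZ}, and that the latter is unique up to homotopy; see also \cite[Theorem 8.3.1]{LouisThesis}. Our purpose is to prove this theorem more simply and in the same generality. In particular, $\g$ may have infinite dimension and $E$ may have infinite length.

The proof in \cite{Louis} has three stages. First, an inductive diagram chase shows that the complex of longitudinal vector fields on $E$ is acyclic. Second, the Taylor coefficients of the lift are built one after the other, with an appeal to acyclicity for each of them. Third, two lifts are made to agree one Taylor coefficient at a time by solving a sequence of differential equations, and the infinitely many homotopies so obtained are glued as in \cite{CLRL}. One can replace the last two stages by general theorems on Maurer--Cartan spaces \cite{DR,Rogers}. Acyclicity is then still needed as an input, and the remaining inductions are moved into the quoted theorems.

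We use one induction instead. The observation behind it is that all the Taylor coefficients of a lift are vector fields of degree at most $0$. Bracketing with them therefore preserves the property of vanishing on functions of degree less than $i$. As a result, the nonlinear terms of the Maurer--Cartan equation do not interfere when the equation is solved on functions of degree $0$, then of degree $1$, and so on, \emph{for all Taylor coefficients at once}. Each step is
\[
\alpha\longmapsto\alpha-h_i\big(\text{curvature of }\alpha\big),
\]
where $h_i$ takes one preimage in the resolution of $\F$. Starting from an arbitrary extension of the action to $E$, the recursion gives a lift. Starting from the straight segment between two lifts, it gives a homotopy. We need no acyclicity theorem, no induction on the arity, no solving of differential equations and no gluing.

Several ingredients are borrowed. Longitudinal vector fields, the notion of depth and the computation \eqref{eq:symmetry} come from \cite{Louis}, which builds on the study of vertical vector fields in \cite{LLS}. The description of $L_\infty$-actions by Maurer--Cartan elements is used in \cite{MZ}. Removing a curvature by iteration, with the help of the Bianchi identity, is a classical method \cite{Kuranishi,Fedosov,Getzler}. So is the encoding of homotopies by polynomial forms on an interval \cite{Sullivan,Hinich}. Our contribution is to run that iteration along the depth rather than the arity, which merges the three stages into one.

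The paper is organized as follows. Section \ref{sec:def} contains the definitions. In Section \ref{sec:main} we state the theorem, prove it, and look at two particular cases. Appendix \ref{app} recalls Lie $\infty$-morphisms and their homotopies, and checks their usual translation into Maurer--Cartan elements.

\section{Definitions of weak symmetry actions and of their lifts}\label{sec:def}

\begin{convention}
We let $M$ be a smooth manifold or a complex affine variety, $\K$ the field $\mathbb R$ or $\mathbb C$, $\cO$ the algebra of functions on $M$, and $\X(M)=\mathrm{Der}_\K(\cO)$. Sheaves of modules are replaced by their global sections, which preserves exactness in both settings. Vector bundles have finite rank. The module $N$ of sections of a vector bundle is thus finitely generated and projective, so it has a \emph{dual basis}: finitely many $\theta^a\in N$ and $\cO$-linear maps $\lambda_a\colon N\to\cO$ with $u=\sum_a\lambda_a(u)\theta^a$ for all $u\in N$.
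\end{convention}

Let $\F\subset\X(M)$ be a singular foliation and $\g$ a Lie algebra over $\K$, of any dimension.

\begin{definition}[\cite{Louis}]
A linear map $\varrho\colon\g\to\X(M)$ is a \emph{weak symmetry action} on $\F$ if
\[
[\varrho(x),\F]\subset\F\qquad\text{and}\qquad \varrho([x,y]_\g)-[\varrho(x),\varrho(y)]\in\F\qquad\text{for all }x,y\in\g .
\]
Two such actions are \emph{equivalent} if their difference takes values in $\F$.
\end{definition}

Let $E=(E_{-i})_{i\geq1}$ be a sequence of vector bundles over $M$. Its algebra of functions $\E=\Gamma(S^\bullet E^*)=\bigoplus_{j\geq0}\E_j$ is generated by
\[
G_0:=\cO\quad\text{in degree }0\qquad\text{and}\qquad G_i:=\Gamma(E_{-i}^*)\quad\text{in degree }i\geq1 .
\]
Each $\E_j$ is the module of sections of a vector bundle. A \emph{vector field} on $E$ is a graded derivation of $\E$. We write $\X_\bullet(E)$ for the graded Lie algebra of vector fields, and $|P|$ for the degree of $P$. For $e\in\Gamma(E_{-i})$, the contraction $\iota_e$ is the vector field of degree $-i$ that equals $\langle e,\cdot\,\rangle$ on $G_i$ and kills the other generators. We also put $\langle X,f\rangle:=X[f]$ for $X\in\X(M)$ and $f\in G_0$.

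A \emph{Lie $\infty$-algebroid} is a pair $(E,Q)$ with $Q\in\X_1(E)$ and $[Q,Q]=0$. It defines maps $\partial\colon\Gamma(E_{-1})\to\X(M)$ and $\partial\colon\Gamma(E_{-i-1})\to\Gamma(E_{-i})$, $i\geq 1$, by
\begin{equation}\label{eq:partial}
\langle\partial e,u\rangle=\iota_e(Qu),\qquad e\in\Gamma(E_{-i-1}),\quad u\in G_i,\quad i\geq0 .
\end{equation}
The first one is the anchor $\rho$. The others are, up to sign, the unary bracket.

\begin{definition}[\cite{LLS}]
Put $K_0:=\F$ and $K_i:=\Gamma(E_{-i})$ for $i\geq1$. The Lie $\infty$-algebroid $(E,Q)$ is \emph{universal} for $\F$ if $\rho(K_1)=\F$ and the following sequence is exact:
\begin{equation}\label{eq:resolution}
\cdots\xrightarrow{\ \partial\ }K_2\xrightarrow{\ \partial\ }K_1\xrightarrow{\ \partial\ }K_0\xrightarrow{\ \partial\ }0 .
\end{equation}
\end{definition}

With $\ad_Q=[Q,\cdot\,]$, the vector fields on $E$ form a differential graded Lie algebra (DGLA). A Lie $\infty$-morphism $\Phi\colon\g[1]\rightsquigarrow\X_\bullet(E)[1]$ is given by its Taylor coefficients $\Phi_k\colon S^{k+1}(\g[1])\to\X_{-k}(E)$, $k\geq0$; see Appendix \ref{app}.

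\begin{definition}[\cite{Louis}]
Such a morphism $\Phi$ is a \emph{lift} of $\varrho$ to $(E,Q)$ if $\Phi_0(x)$ restricts to $\varrho(x)$ on $\cO$ for every $x\in\g$.
\end{definition}

\section{Lifting a weak symmetry action by a single recursion}\label{sec:main}

Here is the theorem that we prove.

\begin{theorem}[Louis \cite{Louis}]\label{main}
Let $(E,Q)$ be any universal Lie $\infty$-algebroid of a singular foliation $\F$ on $M$, and let $\varrho$ be a weak symmetry action of $\g$ on $\F$. Then:
\begin{enumerate}
\item $\varrho$ has a lift $\Phi\colon\g[1]\rightsquigarrow\X_\bullet(E)[1]$;
\item any two lifts of $\varrho$ are homotopic over the identity of $M$;
\item if $\varrho'$ is equivalent to $\varrho$, then every lift of $\varrho$ is homotopic over the identity of $M$ to every lift of $\varrho'$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof gives a little more. The homotopy $(\Xi_t,H_t)_{t\in[0,1]}$ is polynomial in $t$, whereas Definition \ref{def:homotopy} only asks it to be piecewise rational. The Taylor coefficients of $\Xi_t$ and $H_t$ with $n$ arguments have degree in $t$ at most $n$ and $n-1$, respectively. Moreover, $\Xi_t$ is a lift of $(1-t)\varrho+t\varrho'$.
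\end{remark}

\subsection{The depth of graded vector fields}

\begin{definition}
For $i\geq1$, let $\cD^i$ be the space of vector fields on $E$ that kill all functions of degree less than $i$, or equivalently that kill $G_0,\dots,G_{i-1}$. Let $\cD^0$ be the space of \emph{longitudinal} vector fields, namely those whose restriction to $\cO$ is a finite sum $\sum_b\Theta_bX_b$ with $\Theta_b\in\E$ and $X_b\in\F$. Elements of $\cD^i$ are said to have \emph{depth} $i$.
\end{definition}

We have $\cD^0\supset\cD^1\supset\cdots$. Vector fields of negative degree lie in $\cD^1$, as there are no functions of negative degree. A vector field of degree $\leq0$ does not raise the degree of functions, and $Q$ raises it by one. Hence
\begin{equation}\label{eq:depth}
[\X_{\leq0}(E),\cD^i]\subset\cD^i\qquad\text{and}\qquad[Q,\cD^{i+1}]\subset\cD^i\qquad\text{for }i\geq1 .
\end{equation}
Also $\bigcap_i\cD^i=0$. Finally, a series $\sum_iP_i$ of vector fields $P_i\in\cD^i$ of a fixed degree is a finite sum on each function, so it defines a vector field.

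The next lemma is the only place where the exactness of \eqref{eq:resolution} is used.

\begin{lemma}\label{lem:step}
For each $i\geq0$ there is a $\K$-linear map $h_i\colon\cD^i\to\cD^{i+1}$ of degree $-1$ with the following property. If $P\in\cD^i$, and if either $i=0$ or $[Q,P]\in\cD^i$, then
\[
P-[Q,h_iP]\in\cD^{i+1}.
\]
\end{lemma}

\begin{proof}
By exactness, we can choose a $\K$-linear map $\kappa\colon K_i\to K_{i+1}$ such that $\partial\kappa p=p$ whenever $\partial p=0$. For each $k$, fix a dual basis $(\theta^a,\lambda_a)$ of $\E_{i+k}$, taken empty if $i+k<0$.

Let $P\in\cD^i$ have degree $k$. There is a unique $p_a\in K_i$ with
\[
\lambda_a(Pu)=\langle p_a,u\rangle\qquad\text{for all }u\in G_i .
\]
Indeed, for $i=0$ this holds because $P$ is longitudinal, and for $i\geq1$ because $P$ is $\cO$-linear. Define
\[
h_iP:=(-1)^k\sum_a\theta^a\,\iota_{\kappa p_a}\ \in\ \cD^{i+1}.
\]

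Under the hypothesis of the lemma, $\partial p_a=0$. This is trivial for $i=0$. For $i\geq1$, the maps $\lambda_a\circ P$ and $\iota_{p_a}$ agree on all of $\E_i$, since both kill the products of functions of degree less than $i$. If $v\in G_{i-1}$, then $Pv=0$ and $[Q,P]v=0$, so $P(Qv)=0$. By \eqref{eq:partial}, $\langle\partial p_a,v\rangle=\iota_{p_a}(Qv)=\lambda_a(P(Qv))=0$.

Now let $u\in G_i$. Since $h_iP$ kills $u$ and has degree $k-1$,
\[
[Q,h_iP]u=(-1)^k(h_iP)(Qu)=\sum_a\theta^a\langle\partial\kappa p_a,u\rangle=\sum_a\theta^a\langle p_a,u\rangle=Pu .
\]
So $P-[Q,h_iP]$ kills $G_i$. By \eqref{eq:depth}, it also kills $G_j$ for $j<i$.
\end{proof}

\subsection{Removing the curvature}\label{sec:curvature}

Morphisms and homotopies are both Maurer--Cartan elements of one convolution algebra. Let $\Omega_n\subset\K[t,\dd t]$ be the finite-dimensional space of forms $a(t)+b(t)\,\dd t$ with $\deg a\leq n$ and $\deg b\leq n-1$. Set
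\[
\fL:=\prod_{n\geq1}\Omega_n\otimes\mathrm{Hom}_\K\big(S^n(\g[1]),\,\X_\bullet(E)[1]\big).
\]
With the notation of Appendix \ref{app}, its differential $D=\ad_Q+\delta$ and its bracket are the usual ones:
\begin{align*}
\ad_Q(\omega\otimes\phi)&=(-1)^{|\omega|}\,\omega\otimes(\ad_Q\circ\phi),\\
\delta(\omega\otimes\phi)&=\dd\omega\otimes\phi-(-1)^{|\omega|+|\phi|}\,\omega\otimes(\phi\circ Q_\g),\\
\{\omega\otimes\phi,\omega'\otimes\psi\}&=(-1)^{|\omega|+|\omega'|+|\phi||\omega'|}\,\omega\omega'\otimes\big(\{\cdot\,,\cdot\}\circ(\phi\otimes\psi)\circ\Delta\big).
\end{align*}
They are well defined because $\dd\Omega_n\subset\Omega_n\subset\Omega_{n+1}$ and $\Omega_m\Omega_n\subset\Omega_{m+n}$. They make $\fL$ a DGLA shifted by one, so the bracket is graded symmetric of degree $+1$.

The \emph{curvature} of an element $\alpha$ of degree $0$ is
\[
R(\alpha):=D\alpha+\tfrac12\{\alpha,\alpha\}.
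\]
From $D^2=0$, $D\{\alpha,\alpha\}=-2\{\alpha,D\alpha\}$ and $\{\alpha,\{\alpha,\alpha\}\}=0$ we get the Bianchi identity
\begin{equation}\label{eq:bianchi}
DR(\alpha)+\{\alpha,R(\alpha)\}=0 .
\end{equation}
For $s\in[0,1]$, the substitution $\ev_s\colon t\mapsto s,\ \dd t\mapsto0$ commutes with $D$ and preserves the bracket. Call an element of $\fL$ \emph{constant} if it involves neither $t$ nor $\dd t$. By Lemma \ref{lem:dictionary}, the constant solutions of $R(\alpha)=0$ are the Lie $\infty$-morphisms, and any solution $\alpha$ is a homotopy from $\ev_0\alpha$ to $\ev_1\alpha$.

Expand the elements of $\fL$ in the monomial bases of the spaces $\Omega_n$. Let $\fL^{[i]}$ consist of those whose coefficients all take values in $\cD^i$. We let $h_i$ act on $\fL^{[i]}$ by $h_i(\omega\otimes\phi)=(-1)^{|\omega|}\omega\otimes(h_i\circ\phi)$. This action commutes with $\ev_s$.

The key point is a degree count. In an element of degree $0$, a coefficient with $n\geq1$ arguments and form degree $p$ takes values in vector fields of degree $1-n-p\leq0$. On the other hand, $\delta$ acts only on the forms and on the arguments. Therefore \eqref{eq:depth} gives
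\begin{equation}\label{eq:stable}
\{\alpha,\fL^{[i]}\}\subset\fL^{[i]}\quad\text{and}\quad\delta\fL^{[i]}\subset\fL^{[i]}\qquad\text{for all $i\geq1$ and all $\alpha$ of degree $0$}.
\end{equation}

\begin{proposition}\label{prop:recursion}
Let $\alpha\in\fL$ be of degree $0$, with $R(\alpha)\in\fL^{[0]}$. Then the sequence
\begin{equation}\label{eq:recursion}
\alpha_0=\alpha,\qquad\alpha_{i+1}=\alpha_i-h_iR(\alpha_i)
\end{equation}
is well defined and converges to an element $\widehat\alpha\in\alpha+\fL^{[1]}$ with $R(\widehat\alpha)=0$. If $R(\ev_s\alpha)=0$, then $\ev_s\widehat\alpha=\ev_s\alpha$.
\end{proposition}

\begin{proof}
We show by induction that $R_i:=R(\alpha_i)$ lies in $\fL^{[i]}$. This is assumed for $i=0$. Suppose that it holds for some $i$. If $i\geq1$, then \eqref{eq:bianchi} and \eqref{eq:stable} give
\[
\ad_QR_i=-\delta R_i-\{\alpha_i,R_i\}\in\fL^{[i]} .
\]
So, whether $i=0$ or $i\geq1$, Lemma \ref{lem:step} applies to the values of every coefficient of $R_i$. It shows that $\beta:=-h_iR_i\in\fL^{[i+1]}$ satisfies $R_i+\ad_Q\beta\in\fL^{[i+1]}$. Now
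\begin{equation}\label{eq:variation}
R(\alpha_i+\beta)=(R_i+\ad_Q\beta)+\delta\beta+\{\alpha_i+\tfrac12\beta,\beta\},
\end{equation}
and the last two terms also lie in $\fL^{[i+1]}$ by \eqref{eq:stable}. This completes the induction.

Since $\alpha_{i+1}-\alpha_i\in\fL^{[i+1]}$, the sequence converges coefficient by coefficient to some $\widehat\alpha\in\fL$, with $\widehat\alpha-\alpha_i\in\fL^{[i+1]}$. Identity \eqref{eq:variation} holds for every $\beta$ of degree $0$. Taking $\beta=\widehat\alpha-\alpha_i$ and using \eqref{eq:depth} and \eqref{eq:stable}, we get $R(\widehat\alpha)\in\fL^{[i]}$ for every $i\geq1$. Hence $R(\widehat\alpha)=0$.

Finally, $\ev_s\alpha_{i+1}=\ev_s\alpha_i-h_iR(\ev_s\alpha_i)$. The sequence $(\ev_s\alpha_i)_{i\geq0}$ therefore never moves if its first term has zero curvature.
\end{proof}

\subsection{Proof of the main theorem}

It remains to choose the starting point of the recursion.

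\begin{proof}[Proof of Theorem \ref{main}]
\emph{Item 1.} Choose a connection on each $E^*_{-i}$. For instance, take a dual basis $(\xi^a,\langle e_a,\cdot\,\rangle)$ of $G_i$ and put $\nabla_X\xi=\sum_aX[\langle e_a,\xi\rangle]\,\xi^a$. This extends each $X\in\X(M)$, linearly in $X$, to a vector field $\nabla_X\in\X_0(E)$.

Let $\alpha\in\fL$ be the constant element whose only nonzero component is $x\mapsto\nabla_{\varrho(x)}$. Its curvature has two components:
\[
R(\alpha)(x)=[Q,\nabla_{\varrho(x)}],\qquad R(\alpha)(x,y)=[\nabla_{\varrho(x)},\nabla_{\varrho(y)}]-\nabla_{\varrho([x,y]_\g)} .
\]
The second one restricts on $\cO$ to $[\varrho(x),\varrho(y)]-\varrho([x,y]_\g)\in\F$, so it is longitudinal. For the first one, the dual basis of $G_1$ gives $Qf=\sum_a\xi^a\,\rho(e_a)[f]$ for $f\in\cO$, whence
\begin{equation}\label{eq:symmetry}
[Q,\nabla_{\varrho(x)}]\big|_{\cO}=\sum_a\xi^a\,[\rho(e_a),\varrho(x)]-\sum_a(\nabla_{\varrho(x)}\xi^a)\,\rho(e_a).
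\end{equation}
This is longitudinal because $\varrho(x)$ preserves $\F$.

Proposition \ref{prop:recursion} now provides $\Phi:=\widehat\alpha$ with $R(\Phi)=0$. It is constant, as are all the $\alpha_i$, so it is a Lie $\infty$-morphism. It lifts $\varrho$ because the values of $\Phi-\alpha\in\fL^{[1]}$ kill $\cO$.

\smallskip
\emph{Items 2 and 3.} Item 2 is the case $\varrho'=\varrho$ of item 3. Let $\Phi$ and $\Psi$ be lifts of $\varrho$ and $\varrho'$, and put
\[
\alpha:=(1-t)\Phi+t\Psi\in\fL,\qquad\gamma:=\Psi-\Phi .
\]
Since $D\Phi=-\frac12\{\Phi,\Phi\}$ and $D\Psi=-\frac12\{\Psi,\Psi\}$, we have
\[
R(\alpha)=\dd t\,\gamma-\tfrac12\,t(1-t)\,\{\gamma,\gamma\}.
\]
On $\cO$, the vector field $\gamma(x)$ restricts to $\varrho'(x)-\varrho(x)\in\F$. Consequently $\{\gamma,\gamma\}(x,y)=2[\gamma(x),\gamma(y)]$ restricts to an element of $[\F,\F]\subset\F$. All other values of $\gamma$ and $\{\gamma,\gamma\}$ have negative degree. Thus $R(\alpha)\in\fL^{[0]}$.

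Proposition \ref{prop:recursion} provides $\widehat\alpha$ with $R(\widehat\alpha)=0$. Since $\ev_0\alpha=\Phi$ and $\ev_1\alpha=\Psi$ have zero curvature, $\ev_0\widehat\alpha=\Phi$ and $\ev_1\widehat\alpha=\Psi$. So $\widehat\alpha$ is a homotopy from $\Phi$ to $\Psi$.
\end{proof}

\subsection{Particular cases}

\begin{example}
If $E_{-i}=0$ for $i>N$, then $\cD^{N+1}=0$ and $h_i=0$ for $i\geq N$. The lift and the homotopy are then reached after $N$ steps of \eqref{eq:recursion}, whatever the dimension of $\g$.
\end{example}

\begin{example}
Let $N=1$, so that $\rho\colon\Gamma(E_{-1})\to\F$ is bijective. This covers regular foliations. We must take $\kappa=\rho^{-1}$, and the lift is $\Phi=\alpha-h_0R(\alpha)$. Its Taylor coefficients are
\[
\Phi_0(x)=\nabla_{\varrho(x)}-h_0[Q,\nabla_{\varrho(x)}],\qquad\Phi_1(x,y)=\iota_{\rho^{-1}\left(\varrho([x,y]_\g)-[\varrho(x),\varrho(y)]\right)},
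\]
and $\Phi_k=0$ for $k\geq2$. By \eqref{eq:symmetry}, $\Phi_0(x)$ is the Lie derivative along $\varrho(x)$. We recover the formulas given for regular foliations in \cite{Louis}.
\end{example}

\appendix
\section{Lie $\infty$-morphisms and homotopies as Maurer--Cartan elements}\label{app}

This appendix contains only standard material, and is included to fix the signs. Consider the graded symmetric coalgebras over $\K$
\[
C=\bigoplus_{n\geq1}S^n(\g[1])\qquad\text{and}\qquad C'=\bigoplus_{n\geq1}S^n(\X_\bullet(E)[1]),
\]
with their reduced coproducts $\Delta$ and $\Delta'$. Let $\pr\colon C'\to\X_\bullet(E)[1]$ be the projection. The coderivation $Q_\g$ of $C$ has the single Taylor coefficient $x\cdot y\mapsto[x,y]_\g$. The coderivation $\bar Q$ of $C'$ has two Taylor coefficients, $\ad_Q$ and $\{P,P'\}:=(-1)^{|P|}[P,P']$, where $|P|$ is the degree in $\X_\bullet(E)$. Both coderivations square to zero.

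If $\Xi\colon C\to C'$ is a coalgebra morphism, a \emph{$\Xi$-coderivation} is a linear map $H\colon C\to C'$ with $\Delta'H=(H\otimes\Xi+\Xi\otimes H)\Delta$. We recall that $\Xi\mapsto\pr\,\Xi$ is a bijection from coalgebra morphisms to linear maps $C\to\X_\bullet(E)[1]$ of degree $0$. For fixed $\Xi$, likewise, $H\mapsto\pr\,H$ is a bijection from $\Xi$-coderivations to linear maps of the same degree. The components of these projections are the Taylor coefficients.

\begin{definition}[see \cite{Louis}]\label{def:homotopy}
A \emph{Lie $\infty$-morphism} $\g[1]\rightsquigarrow\X_\bullet(E)[1]$ is a coalgebra morphism $\Xi\colon C\to C'$ with $\bar Q\,\Xi=\Xi\,Q_\g$. Two of them are \emph{homotopic over the identity of $M$} if they are the ends of a continuous, piecewise rational path $\Xi_t$ of Lie $\infty$-morphisms such that
\begin{equation}\label{eq:homotopy}
\frac{\dd\Xi_t}{\dd t}=\bar Q\,H_t+H_t\,Q_\g
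\end{equation}
for some piecewise rational path $H_t$ of $\Xi_t$-coderivations of degree $-1$.
\end{definition}

\begin{lemma}\label{lem:dictionary}
The map $\Xi\mapsto\pr\,\Xi$ identifies Lie $\infty$-morphisms with the constant elements of $\fL$ of degree $0$ and zero curvature. Every $\alpha\in\fL$ of degree $0$ with $R(\alpha)=0$ defines a homotopy from $\ev_0\alpha$ to $\ev_1\alpha$, which is polynomial in $t$.
\end{lemma}

\begin{proof}
Let $\phi=\pr\,\Xi$, and let $\chi=\pr\,H$ for a $\Xi$-coderivation $H$ of degree $-1$. Write $\mu$ for the symmetric product. The components of $\Xi$ and $H$ in $S^2(\X_\bullet(E)[1])$ are $\frac12\mu(\phi\otimes\phi)\Delta$ and $\mu(\phi\otimes\chi)\Delta$. Hence
\begin{equation}\label{eq:projections}
\pr(\bar Q\,\Xi-\Xi\,Q_\g)=R(\phi)\qquad\text{and}\qquad\pr(\bar Q\,H+H\,Q_\g)=D\chi+\{\phi,\chi\}.
\end{equation}
As $\bar Q\,\Xi-\Xi\,Q_\g$ is a $\Xi$-coderivation, it vanishes if and only if $R(\phi)=0$. This is the first assertion.

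Now write $\alpha=\phi(t)+\dd t\,\chi(t)$. Separating the terms with and without $\dd t$, the equation $R(\alpha)=0$ says that, for each value of $t$,
\[
R(\phi(t))=0\qquad\text{and}\qquad\frac{\dd\phi(t)}{\dd t}=D\chi(t)+\{\phi(t),\chi(t)\}.
\]
Let $\Xi_t$ be the coalgebra morphism with projection $\phi(t)$, and $H_t$ the $\Xi_t$-coderivation with projection $\chi(t)$. On each $S^n(\g[1])$, both are polynomial in $t$. By the first equation, $\Xi_t$ is a Lie $\infty$-morphism. It follows that both sides of \eqref{eq:homotopy} are $\Xi_t$-coderivations. By \eqref{eq:projections} and the second equation they have the same projection, so they are equal.
\end{proof}

\end{document}
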